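\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{palatino}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\RRef}{Ref}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{An elementary proof of Lee's realization theorem\\ for del Pezzo surfaces of high degree}
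\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_2=\CP^2\#2\overline{\CP^2}$, the smooth manifold of the del Pezzo surface of degree $7$. Lee proved that a finite group of mapping classes of $M_2$ lifts to $\Diff^+(M_2)$ exactly when a complex equivariant connected sum realizes it, and she listed these groups. We give a short proof that uses neither the $G$-signature theorem nor Coxeter theory. One parity argument excludes all the groups that do not lift. One linear action on $\C^2$, blown up with respect to the quaternionic complex structures $I$, $J$ and $K$, produces all the groups that do. The same lemmas also prove Lee's theorem on maximal finite subgroups in degree $6$.
\end{abstract}

\section{Introduction}

Let $M$ be a closed, oriented, smooth manifold and write $\Mod(M)=\pi_0(\Homeo^+(M))$. A finite group $G\le\Mod(M)$ \emph{lifts} if some subgroup of $\Diff^+(M)$ maps isomorphically onto it. Deciding which groups lift is the \emph{smooth Nielsen realization problem}. In dimension $2$ they all do (Kerckhoff \cite{kerckhoff}). Lee \cite{lee} studied the problem for the manifolds
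\[
M_n=\CP^2\#n\overline{\CP^2},\qquad n\le 3,
\]
which underlie del Pezzo surfaces of degree $9-n$. Her main theorem solves it for $M_2$, the first of these with infinite mapping class group. The answer is in terms of \emph{complex equivariant connected sums}: actions glued together from holomorphic and antiholomorphic actions on complex surfaces (Definition \ref{defn:cecs}). The purpose of this paper is to prove that theorem more simply.

We identify $\Mod(M_n)$ with the isometry group of $H_2(M_n;\Z)$ (Theorem \ref{thm:fq}). This lattice has an orthogonal basis $H,E_1,\dots,E_n$ with $H\cdot H=1$ and $E_i\cdot E_i=-1$. Put
\[
S_i=H-E_i,\qquad \Sigma=H-E_1-E_2,\qquad U=\Z S_1\oplus\Z S_2 .
\]
Then $S_i\cdot S_i=0$, $S_1\cdot S_2=1$, $\Sigma\cdot\Sigma=-1$, and $H_2(M_2;\Z)=U\oplus\Z\Sigma$ is an orthogonal splitting. The isometry group of $U$ is $\OO(U)=\{\pm1,\pm\sigma\}$, where $\sigma$ exchanges $S_1$ and $S_2$. For a class $u$, let $G_u$ be the stabilizer of $\{\pm u\}$. In $\Mod(M_2)$ we have
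\[
G_\Sigma=\OO(U)\times\{\pm1\},\qquad G_H=\{\pm1\}\times\OO(\Z E_1\oplus \Z E_2),
\]
of orders $8$ and $16$. We write elements of $G_\Sigma$ as pairs.

\bigskip
\noindent
{\bf Main results.} In the following theorem, the equivalence of (a) and (b) is \cite[Theorem 1.1]{lee}, and (d) is the list in \cite[Proposition 4.11]{lee}.

\begin{thm}[\bf Classification in degree 7]\label{thm:m2}
For a finite subgroup $G\le\Mod(M_2)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ lifts to $\Diff^+(M_2)$.
\item[(b)] $G$ is realized by a complex equivariant connected sum.
\item[(c)] No conjugate of $G$ meets both $\{(\sigma,1),(-\sigma,1)\}$ and $\{(1,-1),(-1,1)\}$.
\item[(d)] $G$ is conjugate into one of five groups: $G_H$, the group $\{\pm1\}\times\{\pm1\}\le G_\Sigma$, or the graph in $G_\Sigma$ of one of the three nontrivial characters $\OO(U)\to\{\pm1\}$.
\end{enumerate}
In particular, $G_H$ lifts and $G_\Sigma$ does not.
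\end{thm}

Condition (c) makes \cite[Corollaries 1.2--1.4]{lee} immediate.

\begin{cor}[\bf Elements versus subgroups]\label{cor:cyclic}
Every finite cyclic subgroup of $\Mod(M_2)$ lifts, including the one generated by the Dehn twist about any $(-2)$-sphere. The subgroup $\OO(U)\times\{1\}\cong(\Z/2\Z)^2$ does not lift.
\end{cor}

The lemmas used for Theorem \ref{thm:m2} also give \cite[Theorem 1.6]{lee}.

\begin{thm}[\bf Maximal subgroups in degree 6]\label{thm:m3}
There are exactly three conjugacy classes of maximal finite subgroups of $\Mod(M_3)$, represented by $G_H$, $G_{S_1+S_2}$ and $G_{S_1+S_2+S_3}$. Groups in the first two classes do not lift. Groups in the third are realized by complex equivariant connected sums.
\end{thm}

\bigskip
\noindent
{\bf Related work.} The closest work is Lee's proof, which is the only earlier proof of Theorem \ref{thm:m2} that we know. We keep its division into three steps and simplify each.

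\emph{Enumeration.} Lee finds the finite subgroups from Wall's generators \cite{wall-forms}, Vinberg's fundamental domain and the Tits cone. She passes to conjugates by Wall's theorem on diffeomorphisms \cite{wall-diffeos}. Here one minimization (Lemmas \ref{lem:reduce} and \ref{lem:two}) replaces all four. Lowering the degree of a vector by reflections is itself a classical device, as in \cite{wall-forms}.

\emph{Obstruction.} Lee combines Edmonds's theorem on integral representations \cite{edmonds} with the $G$-signature theorem. She finds fixed spheres of self-intersection $1$ and $-3$ and rules out the resulting quadratic equations case by case. We keep her observation that a unique fixed sphere gives an eigenvector of every commuting diffeomorphism. Our point is that its class modulo $2$, which a lemma of Arnold \cite{arnold} supplies, is already contradictory, and for the same reason in every case.

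\emph{Construction.} Lee treats four groups by computing fixed sets, and $G_H$ by checking gluing maps in coordinates. Our actions are variants of hers. The idea of gluing holomorphic maps to antiholomorphic ones is hers, and reappears in the ``hinge'' sums of Pesikoff \cite{pesikoff}. We encode a gluing by a complex structure on a tangent space, so that all five groups are read off from one table of signs.

For K3 surfaces see Farb--Looijenga \cite{farb-looijenga}, and for cyclic groups in lower degree see Lee \cite{lee-involutions} and Lee--Lewis--Raman \cite{llr}. For the group $G_H$ in Theorem \ref{thm:m3} we use the $(\Z/2\Z)^4$ obstruction of Baraglia \cite[Theorem 1.6]{baraglia} (see also \cite{pesikoff}), and we include its proof.

\bigskip
\noindent
{\bf Outline of paper.} Section \ref{sec:mod} contains the blowup lemma and the enumeration. Subsection \ref{sec:involutions} proves the two classical facts about involutions that we need. Theorem \ref{thm:m2} and its corollary are proved in Subsection \ref{sec:m2}, and Theorem \ref{thm:m3} in Subsection \ref{sec:m3}.

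\section{Mapping classes and connected sums}\label{sec:mod}

\subsection{Mapping class groups}\label{sec:mcg}

The next theorem serves only to translate the problem into homology.

\begin{thm}[Freedman \cite{freedman}, Quinn \cite{quinn}; see also \cite{gghkp}]\label{thm:fq}
For a closed, oriented, simply connected $4$-manifold $M$, the action on homology is an isomorphism from $\Mod(M)$ onto the isometry group of the intersection form on $H_2(M;\Z)$.
\end{thm}

Call two subgroups of $\Mod(M)$ \emph{smoothly conjugate} if the class of a diffeomorphism conjugates one to the other. Write $\RRef_u(x)=x-2\frac{x\cdot u}{u\cdot u}u$, and for $n=2,3$ put $\rho=H-E_1-\dots-E_n$.

The reflections $\RRef_{E_i}$ and $\RRef_\rho$ are classes of diffeomorphisms. For $\RRef_{E_i}$, isotope complex conjugation on the $i$th summand $\overline{\CP^2}$ to be the identity on a ball, and extend it by the identity. For $n=2$ the same works for $\rho=\Sigma$, because blowing down the line through the two blown-up points gives
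\[
M_2\cong(\CP^1\times\CP^1)\#\overline{\CP^2},
\]
with $S_1,S_2$ the classes of the factors and $\Sigma$ the exceptional class. For $n=3$, regard $M_3$ as $\CP^2$ blown up at the coordinate points. Then $\RRef_\rho$ is the class of the Cremona involution $[x:y:z]\mapsto[x^{-1}:y^{-1}:z^{-1}]$.

\subsection{Complex equivariant connected sums}

All actions are smooth, faithful and orientation-preserving. Let a finite group $\Gamma$ act on a $4$-manifold $N$, and let $p\in N$. Let the stabilizer $\Gamma_p$ act on a $4$-manifold $N'$, fixing a point $q$. An orientation-reversing $\Gamma_p$-equivariant linear isomorphism $T_pN\to T_qN'$ allows one to attach a copy of $N'$ at every point of the orbit $\Gamma p$ so that $\Gamma$ acts on the result. This is the \emph{equivariant connected sum} $N\#(\Gamma\times_{\Gamma_p}N')$.

\begin{defn}[{Lee, \cite[Definition 2.4]{lee}}]\label{defn:cecs}
The \emph{complex equivariant connected sums} are the smallest class of finite group actions that is closed under equivariant diffeomorphism and equivariant connected sum, and contains every action by holomorphic and antiholomorphic maps on a complex surface with either orientation. Such an action of $\Gamma$ on $M$ \emph{realizes} $G\le\Mod(M)$ if $\Gamma$ maps isomorphically onto $G$.
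\end{defn}

Being realized in this way passes to smooth conjugates. It also passes to subgroups: split each orbit $\Gamma p$ into orbits of the subgroup, and attach the summands one orbit at a time.

In the next lemma, $T$ need not be the complex structure that $T_pN$ inherits from $N$.

\begin{lem}\label{lem:blowup}
Let a finite group $\Gamma$ act on a compact complex surface $N$ by holomorphic and antiholomorphic maps, and let $p\in N$. Let $T$ be a complex structure on the real vector space $T_pN$ that induces the orientation of $N$. Suppose that
\[
d\gamma_p\circ T=\varepsilon(\gamma)\,T\circ d\gamma_p,\qquad \varepsilon(\gamma)=\pm1,
\]
for all $\gamma\in\Gamma_p$. Then one can attach a copy of $\overline{\CP^2}$ at each point of $\Gamma p$ to obtain a complex equivariant connected sum in which each $\gamma\in\Gamma_p$ multiplies the exceptional class at $p$ by $\varepsilon(\gamma)$.
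\end{lem}
\begin{proof}
Let $V$ be the complex vector space $(T_pN,T)$ and let $P=\mathbb P(V\oplus\C)\cong\CP^2$ be its projective completion. Each $d\gamma_p$ is linear or antilinear on $V$. It therefore extends uniquely to a holomorphic or antiholomorphic map of $P$, which acts on $H_2(P;\Z)$ by $\varepsilon(\gamma)$. The identity map $T_pN=V=T_0\overline P$ is equivariant and reverses orientation, so we may take $N'=\overline P$.
\end{proof}

We call this the \emph{$T$-blowup} of the orbit of $p$. In it, $\Gamma$ acts on the summand $H_2(N;\Z)$ as before, and it permutes the exceptional classes, up to sign, as it permutes $\Gamma p$.

\subsection{Finite subgroups}

Let $\mathcal C$ be the convex cone $\{x\in H_2(M_n;\R):x\cdot x>0,\ x\cdot H>0\}$. Every isometry takes $\mathcal C$ to $\pm\mathcal C$. By Cauchy--Schwarz, a vector of $\mathcal C$ pairs positively with every nonzero vector in the closure of $\mathcal C$. For $G\le\Mod(M_n)$, let $G^+$ be the subgroup of $\langle G,-1\rangle$ that preserves $\mathcal C$, so that $G\subseteq\pm G^+$.

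\begin{lem}\label{lem:reduce}
Let $n=2$ or $3$ and let $G\le\Mod(M_n)$ be finite. After a smooth conjugation, $G^+$ fixes a vector
\[
v=aH+b_1S_1+\dots+b_nS_n\in\mathcal C\qquad\text{with } a,b_1,\dots,b_n\ge0 .
\]
For any such $v$, the group $G^+$ preserves the set $X$ of integral classes of square $1$ that pair to $1$ with each of $H,S_1,\dots,S_n$ whose coefficient in $v$ is nonzero.
\end{lem}
\begin{proof}
The group $G^+$ fixes $\sum_{g\in G^+}gH\in\mathcal C$. The reflections $\RRef_{E_i}$ and $\RRef_\rho$ preserve $\mathcal C$. Among the images of this vector under the group they generate, choose $v$ to minimize the positive integer $v\cdot H$, and conjugate $G$ accordingly. The coefficients of $v$ are $a=v\cdot\rho$ and $b_i=v\cdot E_i$. The $\RRef_{E_i}$ do not change $v\cdot H$, so we may assume $b_i\ge0$. Since $\RRef_\rho(v)\cdot H=v\cdot H+2a/(n-1)$, minimality gives $a\ge0$.

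Each of $H,S_1,\dots,S_n$ pairs to $1$ with $H$, and to at least $1$ with every integral class in $\mathcal C$. As classes of square $1$ lie in $\pm\mathcal C$, it follows that
\[
X=\{h\in H_2(M_n;\Z):h\cdot h=1,\ h\cdot v=H\cdot v\}.
\]
This set is $G^+$-invariant.
\end{proof}

\begin{lem}\label{lem:two}
Every finite subgroup $G\le\Mod(M_2)$ is smoothly conjugate into $G_H$ or $G_\Sigma$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:reduce}. If $a>0$, then $X=\{H\}$ and $G\le G_H$. If $a=0$, then $2b_1b_2=v\cdot v>0$, so $X=\{S_1+S_2\pm\Sigma\}$. These two classes differ by $2\Sigma$, so $G\le G_\Sigma$.
\end{proof}

\section{Nielsen realization for $M_2$ and $M_3$}

\subsection{Involutions of $4$-manifolds}\label{sec:involutions}

Let $M$ be a closed, oriented, simply connected smooth $4$-manifold, and let $f\in\Diff^+(M)$ have order $2$. At a fixed point, the $(-1)$-eigenspace of $df$ has dimension $2$ or $4$. So $\Fix(f)$ consists of finitely many isolated points and a closed surface $F$, which may be empty, disconnected or nonorientable. Let $\beta_i$ be the mod $2$ Betti numbers of $\Fix(f)$, and let $f_*$ be the action of $f$ on $H_2(M;\Z)$. The next two lemmas are classical; see \cite[Chapter III]{bredon} and \cite{arnold}.

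\begin{lem}[Lefschetz, Smith]\label{lem:smith}
We have
\[
\beta_0-\beta_1+\beta_2=2+\tr f_*\qquad\text{and}\qquad\beta_0+\beta_1+\beta_2=2+b_2(M)-2k
\]
for an integer $k\ge0$. If $f_*$ is not the identity modulo $2$, then $k\ge1$.
\end{lem}
\begin{proof}
Triangulate $M$ so that $f$ is simplicial \cite{illman}. After barycentric subdivision, every invariant simplex is fixed pointwise, and the Hopf trace formula gives the first equation.

Let $C(\,\cdot\,)$ denote simplicial chains modulo $2$, and let $D=(1+f)C(M)$. There is an exact sequence of complexes
\[
0\longrightarrow D\oplus C(\Fix(f))\longrightarrow C(M)\xrightarrow{\ 1+f\ }D\longrightarrow0 .
\]
Let $k$ be the rank of the induced map $H_*(M;\Z/2\Z)\to H_*(D)$. The long exact sequence gives
\[
\dim H_*(D)+\beta_0+\beta_1+\beta_2=(2+b_2(M)-k)+(\dim H_*(D)-k),
\]
which is the second equation. The endomorphism of $H_*(M;\Z/2\Z)$ induced by $1+f$ factors through this map of rank $k$, so it vanishes if $k=0$.
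\end{proof}

\begin{lem}[Arnold]\label{lem:arnold}
For every $x\in H_2(M;\Z)$ we have $x\cdot[F]\equiv x\cdot f_*x\pmod 2$, where $[F]$ is the mod $2$ fundamental class.
\end{lem}
\begin{proof}
Represent $x$ by an embedded surface $Y$ that avoids the isolated fixed points. By general position, we may assume that at each $p\in Y\cap F$ the plane $T_pY$ is transverse to both eigenplanes of $df_p$. The invariant subspace $T_pY\cap df_p(T_pY)$ then contains no eigenvector, so it is zero. Thus $Y$ and $f(Y)$ are transverse near $\Fix(f)$. Perturb $Y$ away from $\Fix(f)$ so that its image in the manifold $(M-\Fix(f))/f$ is self-transverse. Now $Y$ and $f(Y)$ are transverse everywhere. The involution $f$ acts on the finite set $Y\cap f(Y)$ with fixed set $Y\cap F$, so the sizes of these two sets have the same parity.
\end{proof}

\subsection{The case of $M_2$}\label{sec:m2}

\subsubsection{The groups that do not lift}

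\begin{prop}\label{prop:obstruction}
A finite subgroup of $\Mod(M_2)$ that lifts satisfies condition (c) of Theorem \ref{thm:m2}.
\end{prop}
\begin{proof}
Suppose not. After moving the basis $S_1,S_2,\Sigma$ by an isometry, we have commuting smooth involutions $f$ and $g$ with $f_*=(\pm\sigma,1)$ and $g_*=\pm(1,-1)$. The map $f_*$ has trace $1$ and is not the identity modulo $2$. By Lemma \ref{lem:smith},
\[
\beta_0-\beta_1+\beta_2=3\qquad\text{and}\qquad\beta_0+\beta_1+\beta_2\le3 .
\]
So $\beta_1=0$, and the fixed surface $F$ of $f$ is empty or a single sphere. Since $g(F)=F$, the integral class of $F$ satisfies $g_*[F]=\pm[F]$. It therefore lies in $U$ or in $\Z\Sigma$, and so is orthogonal to $\Sigma$ or to $S_1$. But $\Sigma\cdot f_*\Sigma=-1$ and $S_1\cdot f_*S_1=\pm1$ are both odd, which contradicts Lemma \ref{lem:arnold}.
\end{proof}

\subsubsection{The groups that lift}

Let $\Delta$ be the group of order $16$ generated by the following real-linear maps of $\C^2$:
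\[
s(z,w)=(w,z),\qquad r(z,w)=(z,-w),\qquad c(z,w)=(\bar z,\bar w).
\]
Its action extends by holomorphic and antiholomorphic maps to both compactifications $\CP^1\times\CP^1$ and $\CP^2$ of $\C^2$. Consider the anticommuting complex structures
\[
I(z,w)=(iz,iw),\qquad J(z,w)=(-\bar w,\bar z),\qquad K=IJ .
\]
They induce the same orientation, because they lie on the connected sphere of complex structures $xI+yJ+tK$ with $x^2+y^2+t^2=1$. Substitution shows that $\gamma T=\varepsilon_T(\gamma)\,T\gamma$ for $\gamma\in\Delta$ and $T=I,J,K$, where the characters $\varepsilon_T$ are as follows.
\[
\begin{array}{c|ccc}
 & s & r & c\\ \hline
\varepsilon_I & + & + & -\\
\varepsilon_J & - & - & +\\
\varepsilon_K & - & - & -
\end{array}
\]

\begin{prop}\label{prop:construction}
Each of the five groups in Theorem \ref{thm:m2}(d) is realized by a complex equivariant connected sum.
\end{prop}
\begin{proof}
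\emph{The four subgroups of $G_\Sigma$.} The $T$-blowup of $\CP^1\times\CP^1$ at the origin of $\C^2$ is $M_2$. The generators $s,r,c$ act on $U$ by $\sigma,1,-1$, and $\Delta$ acts on $\Sigma$ by $\varepsilon_T$. In particular $\langle s,c\rangle$ maps isomorphically to $\OO(U)$. By the table, $\varepsilon_I,\varepsilon_J,\varepsilon_K$ restrict to its three nontrivial characters, so the three choices of $T$ realize the three graphs. For $T=J$, the commuting involutions $r$ and $c$ act by $(1,-1)$ and $(-1,1)$. This realizes $\{\pm1\}\times\{\pm1\}$.

\emph{The group $G_H$.} Embed $\C^2$ in $\CP^2$ by $(z,w)\mapsto[z:w:1]$. The orbit of $p=[1:0:0]$ is $\{p,sp\}$, and $\Delta_p=\langle r,srs,c\rangle$. In the chart $(z,w)\mapsto[1:w:z]$ at $p$, these three generators become $r$, $-1$ and $c$. So we may form the $J$-blowup of this orbit, which is $M_2$. Let $E_1$ be the exceptional class at $p$, and let $E_2=sE_1$. By the table, $r$ negates $E_1$, while $srs$ and $c$ fix it. Conjugating by $s$, we see that $r$ and $c$ fix $E_2$. Also $s$ and $r$ fix $H$, and $c$ negates it. Hence $s,r,c$ act by
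\[
\RRef_{E_1-E_2},\qquad\RRef_{E_1},\qquad\RRef_H .
\]
These reflections generate $G_H$. Since $|\Delta|=16=|G_H|$, the map $\Delta\to G_H$ is an isomorphism.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:m2} and its corollary}

\begin{proof}[Proof of Theorem \ref{thm:m2}]
By definition (b) implies (a), and by Proposition \ref{prop:obstruction} (a) implies (c). The five groups in (d) therefore satisfy (c), by Proposition \ref{prop:construction}. Since (c) passes to subgroups and conjugates, (d) implies (c).

Assume (c). We show that $G$ is smoothly conjugate into one of the five groups. This gives (d), and with Proposition \ref{prop:construction} it gives (b). By Lemma \ref{lem:two} it is enough to treat $G\le G_\Sigma$. Let $P$ be the projection of $G$ to $\OO(U)$.
\begin{enumerate}
\item If $(1,-1)\in G$, then $G=P\times\{\pm1\}$, and (c) forces $P\le\{\pm1\}$.
\item Otherwise $G$ is the graph of a character $\varepsilon$ of $P$. If $P=\OO(U)$, then $\varepsilon$ is nontrivial by (c). If $P\ne\OO(U)$, then $\varepsilon$ has at least two extensions to $\OO(U)\cong(\Z/2\Z)^2$, and one of them is nontrivial. Either way, $G$ lies in one of the three graphs.\qedhere
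\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cyclic}]
A cyclic group has at most one element of order $2$, so it satisfies (c). The class of a Dehn twist about a $(-2)$-sphere is a reflection, so it has order $2$. The group $\OO(U)\times\{1\}$ contains $(\sigma,1)$ and $(-1,1)$, so it violates (c).
\end{proof}

\subsection{The case of $M_3$}\label{sec:m3}

Here $H_2(M_3;\Z)=U\oplus U^\perp$, where $U^\perp=\Z\Sigma\oplus\Z E_3$.

\begin{proof}[Proof of Theorem \ref{thm:m3}]
Apply Lemma \ref{lem:reduce} to a finite group $G\le\Mod(M_3)$. If $a>0$, then $X=\{H\}$. If $a=0$, then at least two of the $b_i$ are positive, since $v\cdot v>0$. Permuting the $E_i$ by a diffeomorphism, we may assume $b_1,b_2>0$. If $b_3=0$, then
\[
X=\{S_1+S_2\pm\Sigma,\ S_1+S_2\pm E_3\}.
\]
If $b_3>0$, then $X$ consists of the classes $H+m\rho$ whose square $1+2m-2m^2$ is $1$, so $X=\{H,H+\rho\}$. Summing the elements of $X$ shows that $G\le G_u$, where $u$ is $H$, $S_1+S_2$ or $S_1+S_2+S_3$.

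Each of these groups $G_u$ is finite, because $u^\perp$ is definite. In the three cases $G_u^+$ contains the reflections in
\[
E_1,\ E_2,\ E_3;\qquad S_1-S_2,\ \Sigma,\ E_3;\qquad E_1-E_2,\ E_2-E_3,\ \rho,
\]
so it fixes only the multiples of $u$. If a finite group $G$ contains $G_u$, then $G^+$ fixes a nonzero vector, hence fixes $u$, and $G=G_u$. Thus the three groups are maximal. They are pairwise nonconjugate, since the primitive vectors $u$ have squares $1$, $2$ and $6$. Every maximal finite subgroup is smoothly conjugate to one of them, so it remains to examine these three.

\emph{The group $G_H$.} Suppose that the group $A\cong(\Z/2\Z)^4$ of sign changes of $H,E_1,E_2,E_3$ lifts, and let $f$ be the lift of $\RRef_H$. Lemma \ref{lem:smith} gives $\beta_0-\beta_1+\beta_2=4$ and $\beta_0+\beta_1+\beta_2\le6$, so $\beta_1\le1$. If $F$ were orientable or empty, it would carry an integral class fixed by $\RRef_H$. That class would be orthogonal to $H$, contrary to Lemma \ref{lem:arnold}. So exactly one component of $F$ is an $\RP^2$. The $2$-group $A$ preserves this component, and fixes a point of it because $\chi(\RP^2)$ is odd. The tangent representation there embeds $A$ in $\SO(4)$. This is impossible: commuting involutions are simultaneously diagonalizable, and $\SO(4)$ has only eight diagonal elements.

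\emph{The group $G_{S_1+S_2}$.} Suppose that its subgroup $\OO(U)\times\OO(U^\perp)$ lifts, and let $f$ be the lift of the central element $(\sigma,1)$. Lemma \ref{lem:smith} gives $\beta_0-\beta_1+\beta_2=4\ge\beta_0+\beta_1+\beta_2$. So $F$ consists of at most two spheres, and their classes span an invariant subspace $W\subseteq H_2(M_3;\Q)$ of dimension at most $2$. Invariance under $(1,-1)$ splits $W$ as the sum of its intersections with $U\otimes\Q$ and $U^\perp\otimes\Q$. Both are nonzero, by Lemma \ref{lem:arnold} applied to $S_1$ and $\Sigma$. Since $\OO(U^\perp)$ acts irreducibly on the plane $U^\perp\otimes\Q$, we get $\dim W\ge3$, a contradiction.

\emph{The group $G_{S_1+S_2+S_3}$.} The stabilizer of $v=S_1+S_2+S_3$ preserves $X=\{H,H+\rho\}$. The reflection $\RRef_\rho$ exchanges these two classes, and an isometry that fixes both permutes the $E_i$. Hence $G_v=\mathfrak S_3\times\langle\RRef_\rho\rangle\times\{\pm1\}$. On the blowup of $\CP^2$ at the coordinate points, the three factors are realized by the coordinate permutations, the Cremona involution and complex conjugation, as in \cite{lee}. These three actions commute, and they consist of holomorphic and antiholomorphic maps.
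\end{proof}

\small
\begin{thebibliography}{GGHKP23}

\bibitem[Arn71]{arnold}
V.~I. Arnold, Distribution of ovals of the real plane of algebraic curves, of involutions of four-dimensional smooth manifolds, and the arithmetic of integer-valued quadratic forms, \emph{Funct. Anal. Appl.} 5 (1971), 169--176.

\bibitem[Bar23]{baraglia}
D. Baraglia, On the mapping class groups of simply-connected smooth $4$-manifolds, arXiv:2310.18819.

\bibitem[Bre72]{bredon}
G.~E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem[Edm89]{edmonds}
A.~L. Edmonds, Aspects of group actions on four-manifolds, \emph{Topology Appl.} 31 (1989), 109--124.

\bibitem[FL21]{farb-looijenga}
B. Farb and E. Looijenga, The Nielsen realization problem for K3 surfaces, arXiv:2104.08187.

\bibitem[Fre82]{freedman}
M.~H. Freedman, The topology of four-dimensional manifolds, \emph{J. Differential Geom.} 17 (1982), 357--453.

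\bibitem[GGHKP23]{gghkp}
D. Gabai, D. Gay, D. Hartman, V. Krushkal and M. Powell, Pseudo-isotopies of simply connected $4$-manifolds, arXiv:2311.11196.

\bibitem[Ill78]{illman}
S. Illman, Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group, \emph{Math. Ann.} 233 (1978), 199--220.

\bibitem[Ker83]{kerckhoff}
S.~P. Kerckhoff, The Nielsen realization problem, \emph{Ann. of Math.} 117 (1983), 235--265.

\bibitem[Lee21]{lee}
S.~E.~B. Lee, The Nielsen realization problem for high degree del Pezzo surfaces, arXiv:2112.13500.

\bibitem[Lee22]{lee-involutions}
S.~E.~B. Lee, Isotopy classes of involutions of del Pezzo surfaces, arXiv:2202.10616.

\bibitem[LLR25]{llr}
S.~E.~B. Lee, T. Lewis and S. Raman, Cyclic Nielsen realization for del Pezzo surfaces, arXiv:2504.17235.

\bibitem[Pes26]{pesikoff}
E. Pesikoff, Homological Nielsen realization for the manifolds $\#_n\CP^2$, arXiv:2605.27537.

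\bibitem[Qui86]{quinn}
F. Quinn, Isotopy of $4$-manifolds, \emph{J. Differential Geom.} 24 (1986), 343--372.

\bibitem[Wal64a]{wall-diffeos}
C.~T.~C. Wall, Diffeomorphisms of $4$-manifolds, \emph{J. London Math. Soc.} 39 (1964), 131--140.

\bibitem[Wal64b]{wall-forms}
C.~T.~C. Wall, On the orthogonal groups of unimodular quadratic forms. II, \emph{J. Reine Angew. Math.} 213 (1964), 122--136.

\end{thebibliography}
\end{document}
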